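# Dimension-Free Coverage of Bayesian Credible Regions for Multivariate Medians and Quantiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the frequentist coverage of regions for the spatial median and geometric quantiles obtained from a Dirichlet process posterior. The existing Bernstein–von Mises theorem concerns a fixed dimension, a fixed density and a sample size tending to infinity. We prove a statement valid at every sample size $n$, for every atomless distribution on any separable Hilbert space. If the credible ball for the spatial distribution function is enlarged by $c/n$, its inversion has at least the nominal coverage. If it is shrunk by $c/n$, the coverage is at most nominal. The constant $c$ depends only on the level and the prior mass. Without correction, the coverage error for the median in $\mathbb R^k$ is at most $c\sqrt{k/n}$, and $k$ may be replaced by an effective dimension. These results follow from a Berry–Esseen theorem and a bootstrap theorem for the norm of a sum of bounded random vectors. Both have the optimal order $n^{-1/2}$, with no logarithmic factor and no nondegeneracy condition on the covariance.

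**Keywords:** Bayesian bootstrap, Berry–Esseen bound, Dirichlet process, Geometric quantile, Hilbert space, Spatial median, Stein's method.

## 1. Introduction

Let $P$ be a distribution on $\mathbb R^k$, or on a real separable Hilbert space $\mathbb H$. For $\|u\|<1$, a geometric $u$-quantile $Q_P(u)$ is a minimizer of
$$\xi\mapsto P(\|X-\xi\|-\|X\|)-\langle u,\xi\rangle$$
(Chaudhuri [5]). The spatial median is $\theta(P)=Q_P(0)$. These quantiles invert the spatial distribution function
$$F_P(\xi)=P\psi(\cdot,\xi),\qquad \psi(x,\xi)=\frac{\xi-x}{\|\xi-x\|},\quad \psi(\xi,\xi)=0,$$
in the sense that $\xi$ is a $u$-quantile if and only if $\|F_P(\xi)-u\|\le P\{\xi\}$ (see Koltchinskii [12]).

Bhattacharya and Ghosal [2] gave $P$ a Dirichlet process prior and proved a Bernstein–von Mises theorem for these functionals. Their theorem justifies credible regions when $k$ is fixed, the true density is fixed and locally bounded, and $n\to\infty$. On the line much more is true. There the posterior of a quantile is explicit, and credible intervals become distribution-free confidence intervals once their endpoints are moved by a bounded number of order statistics. Vlassis and Thomas [16] recently proved exact validity for the Dirichlet posterior of a scalar nonnegative mean, settling a conjecture of Gaffke. We ask whether such finite-sample validity survives in several dimensions, and how its cost grows with the dimension.

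Available results do not answer this question. Concentration inequalities (Pinelis [14], Minsker and Strawn [13]) can be dimension-free, but they lose a constant factor in the radius. The normal approximation on balls in a Hilbert space has error of order $n^{-1/2}$, with constants that diverge when one of several leading eigenvalues tends to zero (Götze [9], Zalesskii, Sazonov and Ulyanov [17]). The faster rates of Götze and Zaitsev [11] also require nondegeneracy. The bootstrap bounds of Zhilova [18] grow polynomially with $k$. Closest to our work, Fang and Koike [7] reach the full range $k=o(n)$ for centered balls under moment conditions, but with a suboptimal power of $n$. To turn an error bound into exact coverage at a cost of $O(1/n)$, one needs the optimal power of $n$, no logarithm, and the correct dependence on the covariance, all at once.

We prove such a bound for bounded vectors, which to our knowledge is the first of its kind. It shows that the cost of exact coverage does not grow with the dimension at all. Since spatial signs are bounded, no density, moment or symmetry assumption is needed. The proof does not give a practical numerical value for $c$. The uncorrected region does not require one.

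Section 2 fixes the notation. Section 3 states the result for the median and the two general theorems behind it. Sections 4 and 5 treat affine-equivariant medians and quantiles, and Section 6 discusses sharpness. The proofs are in Section 7.

## 2. Background and Preliminaries

We write $x^Ty$ for the inner product, extended bilinearly to complex vectors, and $\|\cdot\|_{\rm HS}$ for the Hilbert–Schmidt norm. Fix $\alpha\in(0,1)$. For a positive semidefinite trace-class operator $V$, let $q_\alpha(V)$ be the $(1-\alpha)$-quantile of $\|G\|$, where $G\sim \mathrm N(0,V)$.

Let $X_1,\dots,X_n$ be independent with true distribution $P_0$ and empirical measure $\mathbb P_n$. Under the prior $\mathrm{DP}(\nu)$ with total mass $m$, the posterior $\Pi_n$ is $\mathrm{DP}(\nu+n\mathbb P_n)$. A posterior draw can be written as
$$P=BP'+(1-B)\sum_{i=1}^n\frac{W_i}{n\bar W}\,\delta_{X_i},\tag{2.1}$$
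where $P'\sim\mathrm{DP}(\nu)$, $B\sim\mathrm{Be}(m,n)$ and the standard exponential variables $W_i$ are independent, and $\bar W=n^{-1}\sum W_i$ (Chapter 4 of [8]). We allow $m=0$, the Bayesian bootstrap, in which case $B=0$.

Put $F_n=F_{\mathbb P_n}$, and let $\rho_n(\xi)$ be the posterior $(1-\alpha)$-quantile of $\|F_P(\xi)-F_n(\xi)\|$. Define
$$C_n(u,t)=\{\xi:\|F_n(\xi)-u\|\le\rho_n(\xi)+t/n\}.$$
Thus $C_n(u,0)$ consists of the points $\xi$ for which the credible ball for $F_P(\xi)$ contains $u$.

The effective dimension of a covariance operator $\Sigma\neq0$ is $k(\Sigma)=\operatorname{tr}\Sigma/\operatorname{tr}\Sigma^2$.

## 3. Coverage theorem for the spatial median

**Theorem 3.1.** *There is a constant $c=c(\alpha,m)$ with the following property. Let $P_0$ be any atomless distribution on $\mathbb H$, let $\theta_0$ be a spatial median of $P_0$, and let $\Sigma$ be the covariance of $\psi(X_1,\theta_0)$. Then, for all $n\ge1$ and $t\in\mathbb R$,*

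(i) $\Pr\{\theta_0\in C_n(0,-c)\}\le1-\alpha\le\Pr\{\theta_0\in C_n(0,c)\}$;

(ii) $|\Pr\{\theta_0\in C_n(0,t)\}-(1-\alpha)|\le c(1+|t|)\sqrt{k(\Sigma)/n}$.

*Further, for fixed $P_0$ and $t$, as $n\to\infty$,*

(iii) $\Pi_n\{\theta(P)\in C_n(0,t)\}\to1-\alpha$ *in probability.*

Here $\operatorname{tr}\Sigma=1$, so $k(\Sigma)\le k$ in $\mathbb R^k$. Part (ii) therefore gives asymptotically correct coverage uniformly over all atomless distributions whenever $k=o(n)$. Part (i) holds even when $k$ is much larger than $n$. Part (iii) shows that the same region is asymptotically a credible region for the median itself.

### 3.1. Bootstrapping the norm of a sum

The main probabilistic result is the following.

**Theorem 3.2.** *There is a constant $c=c(\alpha)$ with the following property. Let $Y_1,\dots,Y_n$ be independent centered random vectors in $\mathbb H$ with $\|Y_i\|\le1$. Put*
$$S=\sum_iY_i,\qquad \hat V=\sum_iY_iY_i^T,\qquad V=\mathrm E\hat V\ne0,\qquad \sigma^2=\frac{\operatorname{tr}V^2}{\operatorname{tr}V}.$$
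*Let $\hat q$ be either $q_\alpha(V)$ or $q_\alpha(\hat V)$. Then*

(i) $\Pr(\|S\|>\hat q+c)\le\alpha\le\Pr(\|S\|>\hat q-c)$;

(ii) $|\Pr(\|S\|>\hat q+t)-\alpha|\le c(1+|t|)/\sigma$ *for all $t\in\mathbb R$.*

The choice $q_\alpha(V)$ gives a Berry–Esseen theorem. The choice $q_\alpha(\hat V)$ gives the Gaussian multiplier bootstrap. Taking $\mathbb H$ to be a reproducing kernel Hilbert space covers degenerate V-statistics with bounded positive definite kernels.

The Bayesian counterpart applies to any bounded linear functional of $P$.

**Theorem 3.3.** *Let $h$ be a measurable $\mathbb H$-valued function with $\|h\|\le1$, and let $\rho_n$ be the posterior $(1-\alpha)$-quantile of $\|Ph-\mathbb P_nh\|$. For a constant $c=c(\alpha,m)$ the following hold.*

(i) *For every data set, $|n\rho_n-q_\alpha(n\hat\Sigma)|\le c$, where $\hat\Sigma$ is the covariance of $h$ under $\mathbb P_n$.*

(ii) *Let $\Sigma\ne0$ be the covariance of $h$ under $P_0$, and put $\pi(t)=\Pr(\|\mathbb P_nh-P_0h\|\le\rho_n+t/n)$. Then*
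$$\pi(-c)\le1-\alpha\le\pi(c),\qquad|\pi(t)-(1-\alpha)|\le c(1+|t|)\sqrt{k(\Sigma)/n}.$$

The proof uses two Stein identities. The first uses the vector field
$$s\mapsto(I-2\mathrm i vV)^{-1}s\,e^{\mathrm i v\|s\|^2},$$
whose Gaussian divergence depends on $s$ only through $\|s\|$. It gives a differential equation for the characteristic function of $\|S\|^2$, and controls coarse scales without inverting $V$. The second uses a radial field and monotonicity, and controls the fine scales.

Several ingredients have precedents. Differential equations for characteristic functions go back to Tikhomirov [15]. The scalar operator that arises is the Stein operator of an infinitely divisible law (Arras and Houdré [1]). The cancellation of third-order terms is modeled on the exchangeable-pair arguments of Bonis [3] and Fang and Koike [7]. The monotonicity step adapts a standard device for bounded summands [6].

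## 4. Affine-equivariant multivariate $\ell_1$-median

The construction of Chakraborty, Chaudhuri and Oja [4] transforms the data by a matrix built from $k+1$ observations. Suppose that $P_0$ has a density on $\mathbb R^k$ and that the indices of these observations are fixed in advance. Conditionally on them, the remaining transformed observations are independent and identically distributed. Theorem 3.1 therefore applies to the retransformed median, with $n-k-1$ in place of $n$. For $m=0$ the retransformed region is affine equivariant.

The medians of [2] based on the $\ell_p$-norm with $2\le p<\infty$ are also covered. Their scores have dual norm one, and hence Euclidean norm at most one. Theorem 3.3 gives parts (i) and (ii) of Theorem 3.1 for them, with the same constant.

## 5. Coverage theorem for multivariate quantiles

**Theorem 5.1.** *Let $\|u\|<1$. Theorem 3.1 holds with $\theta_0$, $\theta(P)$ and $C_n(0,t)$ replaced by $Q_{P_0}(u)$, $Q_P(u)$ and $C_n(u,t)$. The constant $c$ does not depend on $u$.*

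In $\mathbb R^k$ one has $k(\Sigma)\le k/(1-\|u\|^2)$. If the quantile is not unique, any measurable choice may be used.

## 6. Sharpness

The orders in Theorem 3.2 cannot be improved. For Rademacher variables on the line, $\hat V=V=n$, and the continuity-corrected normal approximation has error $O(1/n)$. Along even $n$, the numbers $q_\alpha(n)$ are dense modulo 2. Hence (i) fails for every $c<1$, and the error in (ii) at $t=0$ has exact order $n^{-1/2}$ along a subsequence.

The range $k=o(n)$ for the uncorrected region is also sharp. Take $P_0=\mathrm N(0,I_k)$, $m=0$ and $k/n\to\infty$. The signs $\psi(X_i,0)$ are uniform on the sphere, so the off-diagonal terms in the following squared norms sum to $O_P(n/\sqrt k)$. Thus
$$n^2\|F_n(0)\|^2=n+o_P(\sqrt n),$$
$$n^2\|F_P(0)-F_n(0)\|^2=\sum_i(W_i/\bar W-1)^2+o_P(\sqrt n).$$
By the delta method, the last sum is asymptotically $\mathrm N(n,4n)$. The coverage of $C_n(0,0)$ therefore tends to 1 if $\alpha<1/2$, and to 0 if $\alpha>1/2$. A diagonal argument shows that $k=o(n)$ cannot be relaxed to $k=O(n)$.

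## 7. Proof

### 7.1. Technical preliminaries

Let $V\neq0$ have eigenvalues $\lambda_j$, and put
$$r^2=\operatorname{tr}V,\qquad\Lambda=\|V\|_{\rm HS},\qquad b=r/\Lambda=1/\sigma.$$
Since $\Lambda\le r^2$, we have $\sigma\le r$. In particular, $b\le1$ implies $1\le r\le\Lambda$.

Fix $\beta\in(0,1/2)$, and call $x$ *central* if $\beta\le\Pr(\|G\|^2\le x)\le1-\beta$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\alpha,\beta,m$ and the order of the moment or derivative concerned. We write $Z=O_*(a)$ if $(\mathrm E\|Z\|^p)^{1/p}\lesssim a$ for every $p<\infty$.

For central $x$, define
$$T_G=\frac{\|G\|^2-x}{\Lambda},\qquad\varphi_G(v)=\mathrm Ee^{\mathrm ivT_G},\qquad R(v)=(I-2\mathrm ivV/\Lambda)^{-1},$$
$$D(v)=\frac{x-\operatorname{tr}VR(v)}{\Lambda},\qquad N(v)=\frac{\|VR(v)\|_{\rm HS}}{\Lambda}.$$
The product formula for $\varphi_G$ shows that $\varphi_G'=-\mathrm iD\varphi_G$ and that $|\varphi_G|$ decreases in $|v|$. For $t>0$, put
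$$s(t)=\operatorname{tr}V^2(I+tV)^{-1},\qquad e(t)=x-\operatorname{tr}V(I+tV)^{-1}=x-r^2+ts(t).$$
A *$w$-bump* is a smooth function $\eta$ supported in $\{w\le|v|\le4w\}$ with $|\eta^{(j)}|\lesssim w^{-1-j}$ for all $j\ge0$.

**Lemma 7.1.** *There is a constant $v_0\ge1$ such that the following hold for central $x$.*

(a) *$x\asymp r^2$ and $|x-r^2|\lesssim\Lambda$. For $t\ge v_0/\Lambda$, we have $e(t)\ge\Lambda/v_0$ and $e(t)\gtrsim\Lambda+ts(t)$.*

(b) *For real $|v|\ge v_0$, we have $|D|\gtrsim1$, $|v^jD^{(j)}|\lesssim|D|$ and $N\lesssim|v|^{-1/2}|D|$.*

(c) *If $|M^{(j)}(v)|\lesssim(1+|v|)^{1-j}$ for all $j\ge0$, then $|\int M\varphi_G|\lesssim1$. The integral is understood as a limit with smooth cutoffs.*

(d) *The density $p$ of $\|G\|^2$ satisfies $p(x)\asymp1/\Lambda$.*

*Moreover, for all covariance operators $V,V'$,*
$$|q_\alpha(V)^2-q_\alpha(V')^2-\operatorname{tr}(V-V')|\lesssim\|V-V'\|_{\rm HS}.\tag{7.1}$$

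A related Gaussian comparison in the nuclear norm appears in [10].

*Proof.* (a) Since $\operatorname{Var}\|G\|^2=2\Lambda^2$, Chebyshev's inequality gives $|x-r^2|\lesssim\Lambda$. Chernoff's inequality gives
$$\beta\le e^{tx/2}\prod_j(1+t\lambda_j)^{-1/2}.$$
Taking $t=1/x$ yields $x\gtrsim r^2$. Next, $\log(1+z)-z/(1+z)\ge c'\log(1+z^2)$ on $[0,\infty)$ for some $c'>0$. Hence the same inequality yields
$$te(t)\ge c'\log(1+t^2\Lambda^2)-2\log(1/\beta).$$
The right side is at least 1 at $t=v_0/\Lambda$ if $v_0$ is large. Since $e$ increases, $e(t)\ge\Lambda/v_0$ from there on. Finally $ts(t)\le e(t)+|x-r^2|\lesssim e(t)$.

(b) Put $z_j=2|v|\lambda_j/\Lambda$. Then
$$|\operatorname{Im}D|=\frac1\Lambda\sum_j\frac{\lambda_jz_j}{1+z_j^2}=2|v|N^2,\qquad\operatorname{Re}D+|\operatorname{Im}D|\ge\frac{e(2|v|/\Lambda)}{\Lambda},$$
the latter because $(1-z)/(1+z^2)\le1/(1+z)$. These give the first and third claims. Termwise differentiation gives $|v^jD^{(j)}|\le j!\,|\operatorname{Im}D|$ for $j\ge1$.

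(c) Put $\mathcal D\eta=-\mathrm i(\eta/D)'$. By (b), if $\eta$ is a $w$-bump with $w\ge v_0$, then so is $w\mathcal D\eta$. Integration by parts gives $\int\eta\varphi_G=\int(\mathcal D\eta)\varphi_G$. Three iterations give $|\int\eta\varphi_G|\lesssim w^{-3}$. A dyadic partition of unity writes $M$ as a bounded function supported in $|v|\le2v_0$ plus terms $w^2\eta$ with $w=2^jv_0$. Summing proves (c).

(d) The upper bound follows from (c) and Fourier inversion, since $p$ is continuous on $(0,\infty)$. By log-concavity of Gaussian measures, $y\mapsto\log\Pr(\|G\|^2\le y)$ is concave. Its derivative at $x$ is at least the slope of its chord from $x$ to the $(1-\beta/2)$-quantile. This slope is $\gtrsim1/\Lambda$ by Chebyshev's inequality.

For (7.1), first take finitely many positive eigenvalues and $x=q_\alpha(V)^2$. Implicit differentiation gives $\partial x/\partial\lambda_j=p_j(x)/p(x)$. Here $p_j$ is the density of $\|G\|^2+2\lambda_jW$, with $W$ an independent standard exponential variable. Applying (c) to $M(v)=2\mathrm iv/(1-2\mathrm iv\lambda_j/\Lambda)$ gives $|p_j(x)-p(x)|\lesssim\lambda_j/\Lambda^2$. Hence
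$$|\partial x/\partial\lambda_j-1|\lesssim\lambda_j/\Lambda.$$
So $x-\sum\lambda_j$ has bounded Euclidean gradient. Continuity under truncation of the spectrum and the Hoffman–Wielandt inequality give (7.1). ∎

We treat two kinds of sums together. Each comes with a random perturbation $\Delta$ of the threshold.

* **Case B.** The $Y_i$ are as in Theorem 3.2, and $\Delta=\hat q^2-q_\alpha(V)^2$.
* **Case E.** $Y_i=(W_i-1)y_i$ with fixed $\|y_i\|\le1$, and $\Delta=x(\bar W^2-1)$.

In both cases $S$, $\hat V$ and $V$ are defined as in Theorem 3.2. Put $V_i=\mathrm EY_iY_i^T$ and $S_i=S-Y_i$.

**Proposition 7.2.** *In both cases, for central $x$,*
$$|\Pr(\|S\|^2-\Delta>x)-\Pr(\|G\|^2>x)|\lesssim b.$$

In proving this we may assume that $b$ is smaller than a suitable constant. We use two inequalities of Pinelis [14]. For independent centered Hilbert-valued $\zeta_i$ and $p\geq2$,
$$\Big(\mathrm E\Big\|\sum\zeta_i\Big\|^p\Big)^{1/p}\lesssim\Big(\sum\mathrm E\|\zeta_i\|^2\Big)^{1/2}+\big(\mathrm E\max_i\|\zeta_i\|^p\big)^{1/p}.\tag{7.2}$$
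In Case B, for $t>0$,
$$\mathrm E\cosh(t\|S\|)\le\exp\{(e^t-1-t)r^2\}.\tag{7.3}$$
In Case E, every $\zeta_i$ to which we apply (7.2) is a fixed vector times a fixed polynomial in $W_i$. The first term on the right then dominates the second.

**Lemma 7.3.** *Let $b\le1$. Let $A$ be a complex function of $V$ with operator norm $\|A\|\lesssim1$, and put $n_A=\|VA\|_{\rm HS}+r$. Let $B_i=Y_iY_i^T-V_i$ in Case B, and $B_i=(W_i-1)V_i$ in Case E. Then:*

(a) *$\|S\|$, $\|\hat V-V\|_{\rm HS}$, $\operatorname{tr}\{(\hat V-V)A\}$, $(\operatorname{tr}\hat V)^{1/2}$ and $\Delta$ are $O_*(r)$;*

(b) *$S^TAS-\operatorname{tr}VA$, $(\sum_i|Y_i^TAS_i|^2)^{1/2}$ and $(\sum_i\|V_i^{1/2}AS_i\|^2)^{1/2}$ are $O_*(n_A)$;*

(c) $\sum_iS_i^TV_iAS_i-S^TVAS=O_*(r^2)$;

(d) $\sum_iS_i^TB_iAS_i=O_*(rn_A)$.

*Proof.* Part (a) follows from (7.2) and $r\ge1$. For $\Delta$, use (7.1) in Case B, and $x\lesssim r^2\le n$ in Case E.

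For an index set $J$, write $S_J=\sum_{j\in J}Y_j$. For a fixed vector $z$, (7.2) shows that both $z^TS_J$ and $(\sum_i|z^TY_i|^2)^{1/2}$ are $O_*(\|V^{1/2}z\|+\|z\|)$. It also gives
$$\|V^{1/2}AS_J\|+\|S_J\|=O_*(n_A).$$

Assign each index independently and uniformly to one of two sets $I,J$. The off-diagonal part of $S^TAS$ is the average of $4S_I^TAS_J$ over these partitions. Likewise, the vector $(Y_i^TAS_i)_i$ is the average of $4(1_{i\in I}Y_i^TAS_J)_i$. Conditioning on $S_J$ and taking $z=AS_J$ proves the first two claims in (b). The third quantity is at most $\|V^{1/2}AS\|+\|A\|(\operatorname{tr}\hat V)^{1/2}$.

The difference in (c) equals
$$-\Big(\sum V_iY_i\Big)^TAS-S^T\sum V_iAY_i+\sum Y_i^TV_iAY_i.$$
Each term is $O_*(r^2)$ by (a) and (7.2).

For (d), expand the sum as $\sum_i\sum_{j,l\ne i}Y_j^TB_iAY_l$. The terms with $j=l$ contribute
$$\operatorname{tr}\Big\{\Big(\sum B_i\Big)A\hat V\Big\}-\sum Y_i^TB_iAY_i=O_*(rn_A),$$
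because $\|\sum B_i\|_{\rm HS}=O_*(r)$ and $\|A\hat V\|_{\rm HS}=O_*(n_A)$. The terms with distinct indices give the average of $27\sum_{i\in I}S_J^TB_iAS_K$ over random partitions into three sets. Given $S_J$ and $S_K$, this sum is
$$O_*\big(\|S_J\|\,(\|V^{1/2}AS_K\|+\|S_K\|)\big)$$
by (7.2). This proves (d). ∎

### 7.2. Proof of Proposition 7.2

Put $T=(\|S\|^2-\Delta-x)/\Lambda$. Let $\iota=1$ in Case B and $\iota=0$ in Case E.

**Step 1: a differential equation.** We construct a random function $Z(v)$, holomorphic in the double sector $|\operatorname{Im}v|<|\operatorname{Re}v|$, with two properties. For real $v$,
$$\mathrm E[(T+D(v))e^{\mathrm ivT}]=\mathrm E[Z(v)e^{\mathrm ivT}].\tag{7.4}$$
For $v$ in the sector with $|v|\le6/b$,
$$Z(v)=O_*\big(b+(b|v|+\iota b^2|v|^3)(N(|v|)+b)\big).\tag{7.5}$$

In the sector, $|1-2\mathrm iv\lambda/\Lambda|\asymp1+|v|\lambda/\Lambda$ for $\lambda\ge0$. So Lemma 7.3 applies to $A=R=R(v)$, with $n_A/\Lambda\asymp N':=N(|v|)+b$. Define
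$$a_i=Y_i^TRS_i/\Lambda,\qquad \gamma_i=2S_i^TV_iRS_i/\Lambda^2.$$
The identity $\|S\|^2=S^TRS-2\mathrm ivS^TVRS/\Lambda$ gives
$$T+D=Z_0+\sum_i(a_i-\mathrm iv\gamma_i),\tag{7.6}$$
where
$$Z_0=\frac{\operatorname{tr}\{(\hat V-V)R\}-\Delta}{\Lambda}+\mathrm iv\Big(\sum_i\gamma_i-\frac{2S^TVRS}{\Lambda^2}\Big)=O_*(b+|v|b^2).$$

*Case E.* We have $\partial T/\partial W_i=2y_i^TS_i/\Lambda+\varepsilon_i$, where
$$\varepsilon_i=\{2(W_i-1)\|y_i\|^2-2x\bar W/n\}/\Lambda.$$
Apply the identity $\mathrm E[(W-1)g(W)]=\mathrm E[Wg'(W)]$ to each term $\mathrm E[a_ie^{\mathrm ivT}]$. This gives (7.4) with
$$Z=Z_0+\mathrm iv\sum_i(W_i-1)\gamma_i+\frac{\mathrm iv}{\Lambda}\sum_i(y_i^TRS_i)W_i\varepsilon_i.$$
Since $(\sum W_i^2\varepsilon_i^2)^{1/2}=O_*(b)$, Lemma 7.3(b),(d) and the Cauchy–Schwarz inequality give (7.5).

*Case B.* Let $T_i$ be $T$ computed with $Y_i$ replaced by zero in $S$ and $\hat V$. Then
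$$d_i:=T-T_i=\delta_i+\varepsilon_i,\qquad\delta_i=2Y_i^TS_i/\Lambda,\qquad|\varepsilon_i|\lesssim\|Y_i\|^2/\Lambda,$$
the last bound by (7.1). Given $(Y_j)_{j\ne i}$, each of $a_i$, $a_i\delta_i-\gamma_i$ and $\gamma_i\delta_i$ has mean zero. Since $e^{\mathrm ivT}e^{-\mathrm ivd_i}=e^{\mathrm ivT_i}$, equation (7.6) gives (7.4) with
$$Z=Z_0+\sum_i\Big[a_i-\mathrm iv\gamma_i-e^{-\mathrm ivd_i}\Big\{a_i+\frac{\mathrm iv}2(a_i\delta_i-\gamma_i)+\frac{v^2}2\gamma_i\delta_i\Big\}\Big].$$
Put $\mu=\max_i(|\delta_i|+|\varepsilon_i|)\lesssim(1+\|S\|)/\Lambda$. At $z=\mathrm ivd_i$, use
$$1-e^{-z}(1+z/2)=z/2+O(|z|^3e^{|z|}),\qquad e^{-z}(1+z)=1+O(|z|^2e^{|z|}).$$
This gives
$$\Big|Z-Z_0-\frac{\mathrm iv}2\sum_i(a_i\delta_i-\gamma_i)\Big|\lesssim e^{|v|\mu}\sum_i\Big\{|a_i|\big(|v\varepsilon_i|+|vd_i|^3\big)+|v\gamma_i|\big(|v\varepsilon_i|+|vd_i|^2\big)\Big\}.$$

By Lemma 7.3(d), $\sum(a_i\delta_i-\gamma_i)=O_*(bN')$. By Lemma 7.3(a),(b), the Euclidean norms of the sequences involved satisfy
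$$\|(a_i)\|=O_*(N'),\quad\|(\gamma_i)\|=O_*(bN'),\quad\|(\delta_i)\|=O_*(1),\quad\|(\varepsilon_i)\|=O_*(b).$$
Also $\mu=O_*(b)$, and $e^{|v|\mu}=O_*(1)$ by (7.3). By Cauchy–Schwarz, the remainder is $O_*((b|v|+b^2|v|^3)N')$. This proves (7.5).

**Step 2: coarse scales.** Put $w_*=b^{-4/7}$ in Case B and $w_*=b^{-1}$ in Case E. Fix an even probability density $\kappa$ whose characteristic function $\hat\kappa$ is smooth, nonnegative and supported in $[-1,1]$. Then $\kappa$ decreases rapidly and $\kappa\gtrsim1$ on $[-1,1]$. Let $\chi$ be its distribution function. We claim that
$$\mathrm E(1+w_*|T|)^{-2}\lesssim1/w_*,\qquad\mathrm E\chi(w_*T)=\Pr(T_G>0)+O(b).\tag{7.7}$$

Let $\Psi(v)=\mathrm Ee^{\mathrm ivT}-\varphi_G(v)$ and $z(v)=\mathrm E[Z(v)e^{\mathrm ivT}]$. By (7.4), $D\Psi=\mathrm i\Psi'+z$, so $(\Psi/\varphi_G)'=\mathrm iz/\varphi_G$. Since $|\varphi_G|$ decreases in $|v|$, (7.5) gives
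$$|\Psi(v)|\lesssim b|v|(1+v^2),\qquad|v|\le4/b.\tag{7.8}$$

Put
$$H=1+\sup_{0<w\le w_*}w\Pr(|T|\le1/w)<\infty.$$
Summing over dyadic values of $w|T|$ gives $\mathrm E(1+w|T|)^{-2}\lesssim H/w$ for $w\le w_*$.

Let $\eta$ be a $w$-bump with $v_0\le w\le w_*$. The differential equation gives
$$\int\eta\Psi=\int(\mathcal D\eta)\Psi+\mathrm E\int\frac{\eta Z}{D}\,e^{\mathrm ivT}dv.\tag{7.9}$$
Integrating by parts zero or two times bounds the last inner integral by a constant times
$$(1+w|T|)^{-2}\sum_{j=0}^2w^j\int|(\eta Z/D)^{(j)}|\,dv.$$
Apply Cauchy's formula on circles of radius $|v|/2$, together with (7.5) and Lemma 7.1(b). Since $(N+b)/|D|\lesssim w^{-1/2}$, the sum is $O_*(bw^{1/2}+\iota b^2w^{5/2})$. By Hölder's inequality with exponents 4 and $4/3$, the last term of (7.9) is
$$O\big((bw^{1/2}+\iota b^2w^{5/2})(H/w)^{3/4}\big).$$
Use (7.9) four times. The final term $\int(\mathcal D^4\eta)\Psi$ is $O(b/w)$ by (7.8). Therefore
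$$\Big|\int\eta\Psi\Big|\lesssim H^{3/4}\big(bw^{-1/4}+\iota b^2w^{7/4}\big).$$

These bounds sum to $O(bH^{3/4})$ over dyadic $w\le w_*$. The frequencies $|v|\le2v_0$ are handled by (7.8). Consequently,
$$\Big|\int M\Psi\Big|\lesssim bH^{3/4}\tag{7.10}$$
whenever $M$ is supported in $[-w_*,w_*]$ and $|M^{(j)}(v)|\lesssim|v|^{-1-j}$ for all $j$.

Take $M(v)=\hat\kappa(v/w)/(2\pi w)$ with $1\le w\le w_*$. Lemma 7.1(c) gives $\mathrm E\kappa(wT_G)\lesssim1/w$. Hence
$$w\Pr(|T|\le1/w)\lesssim w\,\mathrm E\kappa(wT)\lesssim1+wbH^{3/4}\lesssim H^{3/4}.$$
Thus $H\lesssim1$, which proves the first claim in (7.7).

Next take $M(v)=\hat\kappa(v/w_*)/(2\pi\mathrm iv)$ in (7.10). This gives $\mathrm E\chi(w_*T)=\mathrm E\chi(w_*T_G)+O(b)$. Lemma 7.1(c), applied to $w_*^2\{1-\hat\kappa(v/w_*)\}/v$, gives
$$\mathrm E\chi(w_*T_G)=\Pr(T_G>0)+O(w_*^{-2}).$$
Since $w_*^{-2}\le b$, the second claim follows.

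In Case E the proposition now follows from (7.7), because $|1\{T>0\}-\chi(w_*T)|\lesssim(1+w_*|T|)^{-2}$ and $1/w_*=b$. The remaining steps concern Case B.

**Step 3: the radial variance is rarely small near the threshold.** Put $\tau=\sum\delta_i^2$, $\tau_0=b^{1/21}$ and $c_1=1/(6v_0)$. We claim that
$$\Pr(|T|\le c_1,\ \tau<\tau_0)\lesssim b.\tag{7.11}$$

Lemma 7.3(c),(d) with $A=I$ gives $\tau=4S^TVS/\Lambda^2+O_*(b)$. Also $\Delta/\Lambda=O_*(b)$. Outside an event of probability $O(b)$, the event in (7.11) therefore implies
$$S^TVS\le\tau_0\Lambda^2,\qquad\|S\|^2\ge x-2c_1\Lambda.$$
Take $t=c_1/(\tau_0\Lambda)$, which exceeds $v_0/\Lambda$ for small $b$. Take $A=(I+tV)^{-1}\ge I-tV$. By Lemma 7.1(a), the last two inequalities imply
$$S^TAS-\operatorname{tr}VA\ge e(t)-3c_1\Lambda\ge e(t)/2\gtrsim\Lambda+ts(t).$$
On the other hand,
$$\frac{n_A}{\Lambda+ts(t)}\le\frac{\sqrt{s(t)}+r}{\Lambda+ts(t)}\le(t\Lambda)^{-1/2}+b\lesssim\tau_0^{1/2}.$$
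Lemma 7.3(b) and Markov's inequality with the 42nd moment prove (7.11).

**Step 4: fine scales.** Write $w=w_*$, and put
$$g(z)=1\{z>0\}-\chi(wz),\qquad J(z)=\int_{-\infty}^zg.$$
Since $g$ is odd away from zero, $J$ vanishes at both infinities. For $|z-T|\le\mu$,
$$|g(z)|+w|J(z)|\lesssim(1+w\mu)^2(1+w|T|)^{-2}.\tag{7.12}$$
By (7.7) and Hölder's inequality, every $U=O_*(1)$ satisfies
$$\mathrm E\big[|U|(1+w|T|)^{-2}\big]\lesssim w^{-7/8}=b^{1/2}.\tag{7.13}$$

Let $\tau_{(i)}$ be $\tau$ computed with $Y_i$ replaced by zero. Put $\omega=1/\max(\tau,\tau_0)$ and $\omega_i=1/\max(\tau_{(i)},\tau_0)$. The triangle inequality gives, with $0/0=0$,
$$|\sqrt\tau-\sqrt{\tau_{(i)}}|\le\frac{\delta_i^2}{\sqrt\tau}+\frac2\Lambda\Big\{\sum_j(Y_i^TY_j)^2\Big\}^{1/2}.$$
Here $\sum_{i,j}(Y_i^TY_j)^2=\|\hat V\|_{\rm HS}^2=O_*(\Lambda^2)$. The function $y\mapsto1/\max(y^2,\tau_0)$ has Lipschitz constant $2\tau_0^{-3/2}$. Hence
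$$\sum_i|\delta_i||\omega_i-\omega|=O_*(\tau_0^{-3/2}).$$

Put $\bar g_i=\int_0^1g(T-yd_i)\,dy$ and $\Theta=\omega\sum\delta_i^2\bar g_i$. Since $J(T)-J(T_i)=d_i\bar g_i$,
$$\sum_i\delta_iJ(T_i)\omega_i=-\Theta+\omega J(T)\sum_i\delta_i-\omega\sum_i\delta_i\varepsilon_i\bar g_i+\sum_i\delta_iJ(T_i)(\omega_i-\omega).$$
The left side has mean zero, because $T_i$ and $\omega_i$ do not depend on $Y_i$. Also $\sum\delta_i=2(\|S\|^2-\operatorname{tr}\hat V)/\Lambda=O_*(1)$. Thus (7.12) and (7.13) give
$$|\mathrm E\Theta|\lesssim\big(\tau_0^{-3/2}w^{-1}+\tau_0^{-1}b\big)b^{1/2}\lesssim b.$$

Consider the event $\{|T|\le c_1,\ |\Delta|\le c_1\Lambda,\ \tau\ge\tau_0\}$. On it $\|S\|\lesssim r$, so $\mu\le C_1b$ for a constant $C_1$. Moreover, $\Theta$ is then a weighted average of values of $g$ on $[T-C_1b,T+C_1b]$. Both terms defining $g$ are monotone. Hence $g_-(T)\le\Theta\le g_+(T)$ on this event, where
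$$g_\pm(z)=1\{z>\mp C_1b\}-\chi(w(z\mp C_1b)).$$

On $\{|T|>c_1\}$, the variables $\Theta$ and $g_\pm(T)$ contribute $O(w^{-2})=O(b)$ to their expectations. The remaining event has probability $O(b)$ by (7.11) and Lemma 7.3(a), and all three variables are bounded by 1. Therefore $\mathrm Eg_-(T)\le O(b)$ and $\mathrm Eg_+(T)\ge-O(b)$.

By the first part of (7.7), shifting $T$ by $C_1b$ changes $\mathrm E\chi(wT)$ by $O(b)$. The second part now gives
$$\Pr(T>C_1b)-O(b)\le\Pr(T_G>0)\le\Pr(T>-C_1b)+O(b).$$
Apply these inequalities with $\beta/2$ in place of $\beta$, at $x-C_1r$ and $x+C_1r$ respectively. By Lemma 7.1(d), these points are central for $\beta/2$ when $b$ is small, and the Gaussian probability changes by $O(b)$. This proves the proposition. ∎

### 7.3. Proof of Theorem 3.2

Let $x=q_\alpha(V)^2$ and $\beta=\min(\alpha,1-\alpha)/2$. Suppose first that $\sigma$ is large. Outside an event of probability $O(b)$ we have $\hat q\asymp r$.

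Let $|t|\le c'\sigma$ with $c'$ a small constant. When $\hat q\asymp r$, the event $\|S\|>\hat q+t$ is
$$\|S\|^2-\Delta>x+t(2\hat q+t).$$
The right side lies between two deterministic central points of the form $x+Ctr$ with $C\asymp1$. Proposition 7.2 and Lemma 7.1(d) give
$$\Pr(\|S\|>\hat q+t)=\alpha-\vartheta(t)\,tb+O(b),\qquad\vartheta(t)\asymp1.\tag{7.14}$$
This proves (ii), which is trivial when $|t|>c'\sigma$ or $\sigma$ is bounded. Taking $t=\pm c$ with $c$ a large constant proves (i) whenever $\sigma$ exceeds some constant $\sigma_0$.

For $\sigma\le\sigma_0$, direct second-moment calculations and (7.1) give
$$\mathrm E(\|S\|^2-r^2)^2+\mathrm E(\hat q^2-r^2)^2\lesssim\Lambda^2+r^2.$$
Since $|y-r|\le|y^2-r^2|/r$ for $y\ge0$, we obtain $\mathrm E(\|S\|-\hat q)^2\lesssim1+\sigma_0^2$. Chebyshev's inequality gives (i) after enlarging $c$. ∎

### 7.4. Proof of Theorem 3.3

(i) Use Case E with $y_i=(h(X_i)-\mathbb P_nh)/2$. Then $\sum y_i=0$ and $V=n\hat\Sigma/4$. Put $L=\|S\|/\bar W$ and $L'=n\|Ph-\mathbb P_nh\|/2$. By (2.1),
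$$|L'-L|\le nB,$$
where $B$ is independent of $L$ and $\mathrm E(nB)\le m$. If $V=0$, then $L=0$ and Markov's inequality suffices.

Otherwise, $\{L^2>x\}=\{\|S\|^2-\Delta>x\}$. So Proposition 7.2 gives the expansion (7.14) for $\Pr(L>q_\alpha(V)+t)$. Condition on $B$, and use $\Pr(nB>c'\sigma/2)\lesssim b$. For $0\le t\le c'\sigma/2$ and some constant $c''>0$, this gives
$$\Pr(L'>q_\alpha(V)+t)\le\alpha-c''tb+O(b),$$
$$\Pr(L'>q_\alpha(V)-t)\ge\alpha+c''tb-O(b).$$
A large constant $t$ proves (i) when $\sigma$ is large.

When $\sigma$ is bounded, $\|S\|-r$ and $r(\bar W-1)$ have bounded second moments, and $|q_\alpha(V)-r|\lesssim1$. Also $1/\bar W$ is tight uniformly in $n$. Hence $L'-q_\alpha(V)$ is tight uniformly over all such data sets, and (i) follows.

(ii) Apply Theorem 3.2 to $Y_i=(h(X_i)-P_0h)/2$. Put $\hat q=q_\alpha(\hat V)$ and $\tilde q=q_\alpha(\hat V-SS^T/n)\le\hat q$. By (i), $n\rho_n/2=\tilde q+O(1)$.

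Suppose that $\|S\|\le\hat q+y$. If $\|S\|\le2\hat q$, then (7.1) gives $\hat q-\tilde q\lesssim\|S\|^2/(n\hat q)\le2$, the case $\hat q=0$ being trivial. Otherwise $\hat q-\tilde q\le\hat q\le y$. Hence there is a constant $C$ such that
$$\{\|S\|\le\hat q+y\}\subset\{2\|S\|\le n\rho_n+t\}\subset\{\|S\|\le\hat q+C+t/2\}$$
whenever $y+\max(y,0)+C\le t/2$. The middle event has probability $\pi(t)$. Both claims now follow from Theorem 3.2. ∎

### 7.5. Proof of Theorems 3.1 and 5.1

Let $\xi_0=Q_{P_0}(u)$. Since $P_0$ is atomless, $F_{P_0}(\xi_0)=u$ and $\operatorname{tr}\Sigma=1-\|u\|^2>0$. Parts (i) and (ii) are Theorem 3.3(ii) with $h=\psi(\cdot,\xi_0)$.

For (iii), put $\xi^*=Q_P(u)$ and
$$M_n(\xi)=n^{-1/2}\sum_i(W_i-1)\psi(X_i,\xi).$$
Stochastic orders below refer to the joint law of the data and $P$. By (2.1), uniformly in $\xi$,
$$\sqrt n(F_P-F_n)(\xi)=\{M_n(\xi)-\sqrt n(\bar W-1)F_n(\xi)\}/\bar W+o_P(1).\tag{7.15}$$
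The observations are distinct, so $\|F_P(\xi^*)-u\|\le P\{\xi^*\}=O_P(n^{-1}\log n)$.

Let $\mathsf g$ be an independent isonormal Gaussian process on $\mathbb H$. We use the classical identity
$$\langle y,z\rangle/\|z\|=\sqrt{\pi/2}\,\mathrm E[\mathsf g(y)\operatorname{sign}\mathsf g(z)].$$
With Bessel's inequality it gives
$$\Big\|\sum_ia_i\frac{z_i}{\|z_i\|}\Big\|^2\le\frac\pi2\,\mathrm E_{\mathsf g}\Big\{\sum_ia_i\operatorname{sign}\mathsf g(z_i)\Big\}^2.\tag{7.16}$$

Order the observations by $\mathsf g(X_i)$. Let $U_{\mathsf g}(j/n)$ be $n^{-1/2}$ times the sum of the first $j$ values of $W_i-1$ in this order. Let $t_{\mathsf g}(\xi)$ be the fraction of observations with $\mathsf g(X_i)<\mathsf g(\xi)$. By (7.16) and Doob's inequality, $\sup_\xi\|M_n(\xi)\|=O_P(1)$. Hence $F_n(\xi^*)-F_n(\xi_0)\to0$ in probability.

For $\xi\neq\xi_0$, direct computation and the triangle inequality give
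$$\|\psi(x,\xi)-\psi(x,\xi_0)\|^2\le2\Big\langle\psi(x,\xi)-\psi(x,\xi_0),\frac{\xi-\xi_0}{\|\xi-\xi_0\|}\Big\rangle.$$
Consequently,
$$\mathbb P_n\|\psi(\cdot,\xi^*)-\psi(\cdot,\xi_0)\|^2\le2\|F_n(\xi^*)-F_n(\xi_0)\|=o_P(1).\tag{7.17}$$
A Gaussian hyperplane separates two vectors with probability equal to their angle divided by $\pi$. Thus $\mathrm E_{\mathsf g}|t_{\mathsf g}(\xi^*)-t_{\mathsf g}(\xi_0)|=o_P(1)$.

For any $\epsilon>0$, (7.16) bounds $\|M_n(\xi^*)-M_n(\xi_0)\|^2$ by $o_P(1)$ plus a constant times
$$\mathrm E_{\mathsf g}\sup_{|y-t_{\mathsf g}(\xi_0)|\le\epsilon}|U_{\mathsf g}(y)-U_{\mathsf g}(t_{\mathsf g}(\xi_0))|^2+\big(\mathrm E_{\mathsf g}\sup U_{\mathsf g}^4\big)^{1/2}\Pr{}_{\mathsf g}\{|t_{\mathsf g}(\xi^*)-t_{\mathsf g}(\xi_0)|>\epsilon\}^{1/2}.$$
The $o_P(1)$ accounts for a possible observation equal to $\xi^*$. By Doob's inequality, the first term has expectation $O(\epsilon)$ and the second is $o_P(1)$. Letting $\epsilon\to0$ and using (7.15), we obtain
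$$\sqrt n\{F_n(\xi^*)-u\}=-\sqrt n(F_P-F_n)(\xi_0)+o_P(1).$$

Theorem 3.3(i), applied at every level, shows that the posterior law of $\sqrt n\|(F_P-F_n)(\xi_0)\|$ converges to the continuous law of $\|\mathrm N(0,\Sigma)\|$. The same theorem, with (7.1) and (7.17), gives $\sqrt n\rho_n(\xi^*)\to q_\alpha(\Sigma)$ in probability. This proves (iii). ∎

## References

[1] Arras, B., and Houdré, C. *On Stein's Method for Infinitely Divisible Laws with Finite First Moment.* Springer, 2019.

[2] Bhattacharya, I., and Ghosal, S. Bayesian inference on multivariate medians and quantiles. arXiv:1909.10110 (2019).

[3] Bonis, T. Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. *Probab. Theory Related Fields* 178 (2020).

[4] Chakraborty, B., Chaudhuri, P., and Oja, H. Operating transformation retransformation on spatial median and angle test. *Statist. Sinica* 8 (1998).

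[5] Chaudhuri, P. On a geometric notion of quantiles for multivariate data. *J. Amer. Statist. Assoc.* 91 (1996).

[6] Chen, L. H. Y., Goldstein, L., and Shao, Q.-M. *Normal Approximation by Stein's Method.* Springer, 2011.

[7] Fang, X., and Koike, Y. Large-dimensional central limit theorem with fourth-moment error bounds on convex sets and balls. *Ann. Appl. Probab.* 34 (2024).

[8] Ghosal, S., and van der Vaart, A. *Fundamentals of Nonparametric Bayesian Inference.* Cambridge University Press, 2017.

[9] Götze, F. Asymptotic expansions for bivariate von Mises functionals. *Z. Wahrsch. Verw. Gebiete* 50 (1979).

[10] Götze, F., Naumov, A., Spokoiny, V., and Ulyanov, V. Large ball probabilities, Gaussian comparison and anti-concentration. *Bernoulli* 25 (2019).

[11] Götze, F., and Zaitsev, A. Yu. Explicit rates of approximation in the CLT for quadratic forms. *Ann. Probab.* 42 (2014).

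[12] Koltchinskii, V. M-estimation, convexity and quantiles. *Ann. Statist.* 25 (1997).

[13] Minsker, S., and Strawn, N. The geometric median and applications to robust mean estimation. arXiv:2307.03111 (2023).

[14] Pinelis, I. Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* 22 (1994).

[15] Tikhomirov, A. N. On the convergence rate in the central limit theorem for weakly dependent random variables. *Theory Probab. Appl.* 25 (1980).

[16] Vlassis, N., and Thomas, P. S. An exact distribution-free test for means of nonnegative random variables. arXiv:2607.08415 (2026).

[17] Zalesskii, B. A., Sazonov, V. V., and Ulyanov, V. V. A precise estimate of the rate of convergence in the central limit theorem in Hilbert space. *Math. USSR-Sb.* 68 (1991).

[18] Zhilova, M. Nonclassical Berry–Esseen inequalities and accuracy of the bootstrap. *Ann. Statist.* 48 (2020).
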